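\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\e}{\epsilon}

\title{Joint convergence of ASEP to KPZ by counting discrepancies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Parekh's theorem that weakly asymmetric exclusion
processes under the basic coupling converge jointly to solutions of the KPZ
equation with one common noise. The proof rests on the fact that the number of
sites where two coupled systems disagree cannot increase. It uses no pathwise
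theory of the KPZ equation, and it applies to all initial data that converge
locally uniformly and grow at most linearly.
\end{abstract}

\maketitle

\section{Introduction and context}

In the asymmetric simple exclusion process (ASEP) \cite{Spi70}, each particle on
$\Z$ tries to step right at rate $p$ and left at rate $q$, and a step onto an
occupied site is cancelled. We work in the weakly asymmetric regime
\begin{equation}\label{rates}
p-q=\sqrt\e,\qquad p+q\to1\qquad\text{as }\e\to0.
\end{equation}
Bertini and Giacomin \cite{BG97} proved that in this regime the rescaled and
recentered height function $h^\e$ converges to the Hopf--Cole solution of
\begin{equation}\label{KPZ}\tag{KPZ}
\partial_tH=\tfrac12\partial_x^2H+\tfrac12(\partial_xH)^2+\xi ,
\end{equation}
where $\xi$ is space-time white noise. We write $\HH(f,\xi)$ for the solution
with initial data $f$.

The \emph{basic coupling} runs several copies of ASEP from different initial
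configurations with the same Poisson clocks. Quastel and Remenik \cite{QR11} used
joint convergence under this coupling in their study of the local regularity of
\eqref{KPZ}, omitting the details. Parekh \cite{Par21} proved that the coupled
height functions converge to solutions driven by the same noise, and his is the
only proof that we know of. Our purpose is to give a simpler one. We prove the
following statement, whose notation is made precise in Subsection 3.1.

\begin{thm}\label{main}
Fix $k\ge1$. Let $h_0^{1,\e},\dots,h_0^{k,\e}$ be rescaled initial height
functions, possibly random but independent of the clocks. Assume that
\begin{enumerate}
\item $(h_0^{i,\e})_{i\le k}$ converges in law in $C(\R)^k$ to
$(H_0^i)_{i\le k}$;
\item the random variables
$A^\e:=\max_i\sup_x|h_0^{i,\e}(x)|/(1+|x|)$ are tight.
\end{enumerate}
Then, under the basic coupling, $(h^{i,\e})_{i\le k}$ converges in law to
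$(\HH(H_0^i,\xi))_{i\le k}$ in $D([0,T],C(\R)^k)$ for every $T>0$. Here $\xi$ is
a single white noise, independent of $(H_0^i)_{i\le k}$.
\end{thm}

This contains the main theorem of \cite{Par21} (Theorem 1.1 there, made precise
in Theorems 3.7 and 3.8), which assumes in addition H\"older regularity and
sublinear growth. Lemma \ref{adm} checks the implication.

The difficulty is that each system uses only some of the clock rings, and which
ones it uses depends on its configuration. The proof in \cite{Par21} resolves this
in the continuum. It shows that two solutions of \eqref{KPZ} with locally
correlated noises have equal noises if their difference has finite variation.
That step relies on the paracontrolled solution theory of \cite{PR19}.

We resolve it on the lattice. Changing the rescaled height by an amount of order
one takes about $\e^{-1/2}$ particles, whereas a unit interval holds $\e^{-1}$
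sites. So piecewise linear initial data that agree outside a compact set can be
realized by configurations that differ at only $O(\e^{-1/2})$ sites. This number
never increases. The systems therefore respond identically to the clocks on all
but a vanishing fraction of the bonds, and their noises agree in the limit. All
other initial data are squeezed between piecewise linear ones.

The inputs are the theorem of \cite{BG97} for a single system, with its moment
bound, and the classical It\^o theory of the stochastic heat equation. No result
of \cite{Par21} is used, but several ideas come from there: the squeezing
argument, the use of ordered limits with equal laws, and the reduction from random
to deterministic data. The possibility of working directly with the discrete
brackets is also raised there, in Subsection 3.5. Counting discrepancies goes back
to Liggett \cite{Lig76}, and a bound of order $\e^{-1/2}$ on their number is the
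key estimate of \cite{QR11}. What we add is that such a bound identifies the cross
brackets, and that it is needed only for initial data where it is immediate.

\medskip
\noindent\textbf{Outline:} Section 2 recalls the stochastic heat equation and
gives a martingale criterion for a common noise. Subsections 3.1 and 3.2 set up
the model and state the result of \cite{BG97}. Subsection 3.3 proves Theorem
\ref{main} for deterministic data, and Subsection 3.4 for random data. Subsection
3.5 applies the same proof to ASEP($q,J$).

\section{A criterion for coupled KPZ solutions to share their noise}

Let $P_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$. We write $(\cdot,\cdot)$ for the inner
product of $L^2(\R)$ and $\|X\|_m=\E[|X|^m]^{1/m}$.

\begin{defn}[Hopf--Cole solution]
Let $f$ be continuous with $|f(x)|\le A(1+|x|)$, and let $\xi$ be a white noise
with respect to some filtration. We set $\HH(f,\xi):=\log Z$, where $Z$ solves
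\begin{equation}\label{mild}
Z_t(x)=P_t*e^f(x)+\int_0^t\!\!\int_\R P_{t-s}(x-y)Z_s(y)\,\xi(ds,dy).
\end{equation}
If $f$ is random and independent of $\xi$, we condition on $f$.
\end{defn}

We use the following classical facts; see \cite{Wal86,Shi94,BG97}. Equation
\eqref{mild} has a continuous adapted solution, which is a measurable function of
$\xi$ and satisfies
\begin{equation}\label{mom}
\|Z_t(x)\|_m\le Ce^{A|x|}\qquad(t\le T,\ x\in\R)
\end{equation}
for all $m$ and $T$, with $C=C(m,T,A)$. It is the only continuous adapted solution
satisfying \eqref{mom}, and almost surely it is positive everywhere \cite{Mue91}.
For continuous adapted processes satisfying \eqref{mom} and $Z_0=e^f$, equation
\eqref{mild} is equivalent to its weak form. This says that, for every
$\phi\in C_c^\infty(\R)$, the process
\begin{equation}\label{M}
M_t(\phi):=(Z_t,\phi)-(Z_0,\phi)-\frac12\int_0^t(Z_s,\phi'')\,ds
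\end{equation}
equals $\int_0^t\int_\R\phi Z\,d\xi$.

Continuity in the initial data is also standard. We recall the argument.

\begin{lem}\label{cont}
Let $f_n\to f$ locally uniformly, with $f_n$ continuous and
$|f_n(x)|\le A(1+|x|)$. Then $\HH(f_n,\xi)\to\HH(f,\xi)$ locally uniformly on
$\R_+\times\R$, in probability.
\end{lem}

\begin{proof}
The difference $u$ of the two solutions of \eqref{mild} solves the same linear
equation from $u_0=e^{f_n}-e^f$. With $a=A+1$ we have
$\delta_n:=\sup_xe^{-a|x|}|u_0(x)|\to0$. Fix $m>10$ and put
$g(t)=\sup_xe^{-2a|x|}\|u_t(x)\|_m^2$, which is locally bounded by \eqref{mom}.
Burkholder's inequality gives
\[
g(t)\le C\delta_n^2+C\int_0^t(t-s)^{-1/2}g(s)\,ds\qquad(t\le T),
\]
and hence $g\le C\delta_n^2$ on $[0,T]$. Let $I_t=u_t-P_t*u_0$. Burkholder's
inequality and the usual heat kernel bounds now give
$\|I_t(x)-I_s(y)\|_m\le C\delta_n(|t-s|+|x-y|)^{1/5}$ on compact sets. Since
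$I_0=0$, Kolmogorov's criterion yields $\E\sup_K|I|\le C\delta_n$ for each compact
$K$. Also $\sup_K|P_t*u_0|\le C\delta_n$. So $u\to0$ locally uniformly in
probability, and positivity allows us to take logarithms.
\end{proof}

The criterion below says that it is enough for all the brackets to be governed by
one measure. That measure need not be known in advance.

\begin{prop}\label{crit}
Let $f_1,\dots,f_k$ be continuous with at most linear growth. Let
$H^1,\dots,H^k$ be continuous fields adapted to one filtration, such that $H^i$
has the law of $\HH(f_i,\xi)$. Define $M^i$ from $Z^i=e^{H^i}$ by \eqref{M}.
Suppose that the $M^i(\phi)$ are martingales, and that there is a random Radon
measure $\mu$ on $\R_+\times\R$ with
\begin{equation}\label{br}
\langle M^i(\phi),M^j(\psi)\rangle_t
=\int_{[0,t]\times\R}\phi\psi\,Z^iZ^j\,d\mu
\end{equation}
for all $i,j$ and all $\phi,\psi\in C_c^\infty(\R)$. Then $(H^i)_{i\le k}$ has the
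law of $(\HH(f_i,\xi))_{i\le k}$.
\end{prop}

\begin{proof}
The bracket of two continuous martingales is a limit in probability of sums of
products of increments, so it is determined by their paths. Since $Z^1$ has the
law of a solution of \eqref{mild}, it follows that
$\langle M^1(\phi),M^1(\psi)\rangle_t=\int_0^t((Z^1_s)^2,\phi\psi)\,ds$. Comparing
with \eqref{br} for a countable determining family of $(t,\phi,\psi)$ gives
$(Z^1)^2d\mu=(Z^1)^2ds\,dx$ almost surely. As $Z^1>0$, the measure $\mu$ is
Lebesgue measure.

Thus each $M^i$ extends to an orthogonal martingale measure \cite{Wal86} with
intensity $(Z^i)^2ds\,dx$. As in \cite{KS88,BG97}, define
\[
W^i_t(\phi):=\int_0^t\!\!\int_\R\frac{\phi(x)}{Z^i_s(x)}\,M^i(ds,dx).
\]
By \eqref{br}, $\langle W^i(\phi),W^j(\psi)\rangle_t=t(\phi,\psi)$ for \emph{all}
$i$ and $j$. Hence $W^i(\phi)-W^j(\phi)$ has zero bracket, and the $W^i$ coincide.
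By L\'evy's theorem their common value is a cylindrical Wiener process, which
defines a white noise $\xi$. By construction
$M^i_t(\phi)=\int_0^t\int_\R\phi Z^i\,d\xi$. Each $Z^i$ satisfies \eqref{mom}
because of its law, so uniqueness gives $H^i=\HH(f_i,\xi)$.
\end{proof}

\section{Proof of the main theorem}

\subsection{Height functions and the basic coupling}

We describe the model directly in rescaled coordinates, with $\e$ small
throughout. A \emph{profile} is a function $h:\R\to\R$ that is linear between
consecutive points of $\e\Z$ and satisfies $h(x)-h(x-\e)=\pm\sqrt\e$ for
$x\in\e\Z$. We set $\eta(x)=1$, a particle, when the sign is $+$, and $\eta(x)=0$
otherwise.

Each $x\in\e\Z$ carries two independent Poisson clocks, of rates $\e^{-2}p$ and
$\e^{-2}q$. When they ring, $h(x)$ is replaced respectively by
\begin{equation}\label{update}
\max\{h(x-\e),h(x+\e)\}-\sqrt\e
\qquad\text{and}\qquad
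\min\{h(x-\e),h(x+\e)\}+\sqrt\e .
\end{equation}
The first rule lowers a local maximum by $2\sqrt\e$, which moves a particle from
$x$ to $x+\e$. The second raises a local minimum, which is the opposite move. In
all other cases nothing changes. Between rings the whole profile rises at speed
$v_\e=\frac1{2\e}-\frac1{24}$. The result $h^\e(t,x)$ is the rescaled and
recentered height function of ASEP.\footnote{The rates in \cite{Par21} are
$\frac12\pm\frac12\sqrt\e$ and those in \cite{BG97} are $\frac12+\sqrt\e$ and
$\frac12$; both satisfy \eqref{rates}. Reversing the direction of the drift
amounts to exchanging particles with holes and $h$ with $-h$.}

Under the basic coupling all profiles use the same clocks. During any bounded time
interval there are almost surely sites arbitrarily far out in both directions
whose clocks do not ring. They cut the system into finite pieces, so the evolution
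is well defined and can be analyzed one ring at a time \cite{Har72}.

\begin{lem}\label{coupling}
For two profiles $h,\tilde h$ under the basic coupling:
\begin{enumerate}
\item if $h\le\tilde h$ at time $0$, then $h\le\tilde h$ at all times;
\item the number of discrepancies $\sum_x|\eta_t(x)-\tilde\eta_t(x)|$ is
nonincreasing in $t$.
\end{enumerate}
\end{lem}

\begin{proof}
Both rules in \eqref{update} are nondecreasing functions of $h$, which gives (1).
A ring at $x$ sorts the pair $(\eta(x),\eta(x+\e))$, in the same order for both
systems. Afterwards the number of discrepancies on these two sites equals the
absolute difference of the two particle counts there. It was at least that large
before, which gives (2).
\end{proof}

We write $\Rightarrow$ for convergence in law in $D([0,\infty),C(\R)^k)$, where
$C(\R)$ has the topology of locally uniform convergence. All our limits are
continuous. So convergence of paths means locally uniform convergence in $(t,x)$,
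and it restricts to every $[0,T]$. For the same reason, finitely many sequences
that converge in law separately are jointly tight.

\subsection{The G\"artner transform and the theorem of Bertini and Giacomin}

Following \cite{Gar88,BG97}, set
\[
Z^\e_t(x):=e^{\theta_\e h^\e(t,x)+\kappa_\e t},\qquad
\theta_\e=\frac{\log(p/q)}{2\sqrt\e},\qquad
\kappa_\e=\e^{-2}(\sqrt p-\sqrt q)^2-\theta_\e v_\e .
\]
A Taylor expansion using \eqref{rates} shows that $\theta_\e\to1$ and
$\kappa_\e\to0$. Neighboring values of $Z^\e$ have ratio $(p/q)^{\pm1/2}$.
Lowering a maximum multiplies $Z^\e(x)$ by $q/p$, and raising a minimum multiplies
it by $p/q$.

Let $\Delta_\e g(x)=\e^{-2}(g(x+\e)+g(x-\e)-2g(x))$. The drift of $Z^\e(x)$ is
$\sqrt{pq}\,\Delta_\e Z^\e(x)$. Indeed, both equal $\e^{-2}Z^\e(x)(r-2\sqrt{pq})$,
where $r=2q$ at a local maximum, $r=2p$ at a local minimum, and $r=p+q$ elsewhere.

Now take coupled profiles $h^{1,\e},\dots,h^{k,\e}$, and write
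$(g,\phi)_\e=\e\sum_{x\in\e\Z}g(x)\phi(x)$. Summing by parts, we find that for
$\phi\in C_c^\infty(\R)$ the processes
\begin{equation}\label{Me}
M^{i,\e}_t(\phi):=(Z^{i,\e}_t,\phi)_\e-(Z^{i,\e}_0,\phi)_\e
-\sqrt{pq}\int_0^t(Z^{i,\e}_s,\Delta_\e\phi)_\e\,ds
\end{equation}
are martingales in the filtration of the clocks, for deterministic initial data.
Two of them jump together only when one ring moves both profiles. Since
$p(1-q/p)^2=\e/p$ and $q(p/q-1)^2=\e/q$, their predictable bracket is
\begin{equation}\label{bre}
\langle M^{i,\e}(\phi),M^{j,\e}(\psi)\rangle_t
=\int_0^t\big(c^{ij}_sZ^{i,\e}_sZ^{j,\e}_s,\phi\psi\big)_\e\,ds ,
\end{equation}
where
\[
c^{ij}_s(x)=\begin{cases}
1/p&\text{if $h^{i,\e}(s,\cdot)$ and $h^{j,\e}(s,\cdot)$ both have a local
maximum at $x$,}\\
1/q&\text{if both have a local minimum at $x$,}\\
0&\text{otherwise.}
\end{cases}
\]
We will use two properties of $c^{ij}_s(x)$: it is uniformly bounded, and it is a
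fixed function of the occupation variables of systems $i$ and $j$ at $x$ and
$x+\e$.

We need only the following special case of the result for a single system.

\begin{thm}[{\cite[Theorem 2.3 and Section 4]{BG97}}]\label{bg}
Let $h_0^\e$ be deterministic profiles with $h_0^\e(0)\in2\sqrt\e\,\Z$ that
converge locally uniformly to $f$. Suppose that, uniformly in $\e,x,y$,
\begin{equation}\label{holder}
|h_0^\e(x)-h_0^\e(y)|\le C\big(|x-y|+|x-y|^{1/2}\big).
\end{equation}
Then $h^\e\Rightarrow\HH(f,\xi)$. Moreover, for every $m$, the norms
$\|Z_t^\e(x)\|_m$ are bounded uniformly in $\e$ and locally uniformly in $(t,x)$.
\end{thm}

The statement in \cite{BG97} has $q=\frac12$ and the opposite sign for $h$. The
other rates in \eqref{rates} reduce to that case by a time change and the
substitution $\e\mapsto\e/(2q)^2$. This rescales the two arguments of $Z^\e$ by
factors tending to one, which affects neither conclusion. The convergence and the
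moment bound are also the case $j=\frac12$ of the results in
\cite[Section 1]{CST18}.

\subsection{Joint convergence for deterministic initial data}

By \emph{piecewise linear} we mean continuous with finitely many linear pieces.
For such an $f$ we define a profile $[f]_\e$. On $2\e\Z$, round $f$ down to a
multiple of $2\sqrt\e$. At each remaining point of $\e\Z$, take the smaller of the
two neighboring values and add $\sqrt\e$.

\begin{lem}\label{round}
For small $\e$, the function $[f]_\e$ is a profile, it satisfies
$|[f]_\e-f|\le4\sqrt\e$, and it obeys \eqref{holder}. If two piecewise linear
functions $f,g$ agree outside a compact set, then $[f]_\e$ and $[g]_\e$ have at
most $C\e^{-1/2}$ discrepancies.
\end{lem}

\begin{proof}
Let $L$ be the Lipschitz constant of $f$, and assume $L\sqrt\e\le1$. Consecutive
rounded values then differ by $0$ or $\pm2\sqrt\e$, so $[f]_\e$ is a profile.
Comparison with the nearest point of $2\e\Z$ gives $|[f]_\e-f|\le4\sqrt\e$. This
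bound gives \eqref{holder} for $|x-y|\ge\e$. For $|x-y|<\e$, use that the slopes
of a profile are $\pm\e^{-1/2}$.

Suppose that $f=g$ outside $[-R,R]$, and consider the cells $[y,y+2\e]$ with
$y\in2\e\Z$. The two profiles coincide on cells that miss $[-R,R]$. On a cell
across which neither rounded value changes, both go up and then down, so again
there is no discrepancy. Finally, $[-R-1,R+1]$ splits into finitely many intervals
on which $f$ and $g$ are monotone. On each of these the rounded values change
$O(\e^{-1/2})$ times.
\end{proof}

The next proposition is the heart of the proof.

\begin{prop}\label{core}
Let $f_1,\dots,f_k$ be piecewise linear functions that agree outside a compact
set. Start $h^{i,\e}$ from $[f_i]_\e$. Then
$(h^{i,\e})_{i\le k}\Rightarrow(\HH(f_i,\xi))_{i\le k}$.
\end{prop}

\begin{proof}
By Lemmas \ref{round} and \ref{coupling}(2), each system has at most $C\e^{-1/2}$
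discrepancies with the first one, at all times. We have $c^{ij}_s(x)=c^{11}_s(x)$
unless there is such a discrepancy at $x$ or $x+\e$. Therefore
\begin{equation}\label{key}
\e\sum_{x\in\e\Z}\big|c^{ij}_s(x)-c^{11}_s(x)\big|\le C\sqrt\e
\qquad\text{for all }s\ge0 .
\end{equation}

Define $\mu^\e(ds,dx):=\e\sum_{y\in\e\Z}c^{11}_s(y)\,ds\,\delta_y(dx)$. Since
$c^{11}$ is bounded, these measures are tight in the vague topology, and every
limit has a bounded density. The $h^{i,\e}$ are jointly tight by Theorem \ref{bg}.
Let $(H^1,\dots,H^k,\mu)$ be a joint limit point, and use Skorohod's
representation to make the convergence almost sure along a subsequence. By Theorem
\ref{bg}, $H^i$ has the law of $\HH(f_i,\xi)$.

Now $Z^{i,\e}\to Z^i:=e^{H^i}$ locally uniformly, so
$M^{i,\e}_t(\phi)\to M^i_t(\phi)$, with $M^i$ as in \eqref{M}. By \eqref{key}, the
bracket \eqref{bre} equals
\[
\int_{[0,t]\times\R}\phi\psi\,Z^{i,\e}Z^{j,\e}\,d\mu^\e
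+O\Big(t\sqrt\e\sup_{[0,t]\times\R}|\phi\psi|\,Z^{i,\e}Z^{j,\e}\Big).
\]
It therefore converges to the right side of \eqref{br}.

By the moment bound in Theorem \ref{bg}, the variables \eqref{Me} and \eqref{bre}
are bounded in every $L^m$. So the identity $\E[(X_t-X_s)G]=0$ passes to the limit
when $X$ is $M^{i,\e}(\phi)$, or is $M^{i,\e}(\phi)M^{j,\e}(\psi)$ minus its
bracket. Here $G$ is any bounded continuous function of finitely many height
values at times up to $s$ and finitely many integrals $\int g\,d\mu^\e$ with
$g\in C_c([0,s)\times\R)$. Thus, in the filtration generated by the $H^i$ and
$\mu$, the $M^i(\phi)$ are martingales satisfying \eqref{br}. Proposition
\ref{crit} identifies the law of the limit point.
\end{proof}

\begin{thm}\label{det}
Let $h_0^{i,\e}$ be deterministic profiles such that $h_0^{i,\e}\to f_i$ locally
uniformly and $|h_0^{i,\e}(x)|\le A(1+|x|)$, for $1\le i\le k$. Then
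$h^\e:=(h^{i,\e})_{i\le k}\Rightarrow H:=(\HH(f_i,\xi))_{i\le k}$.
\end{thm}

\begin{proof}
Put $\ell(x)=A(1+|x|)+1$. For each $n$, choose piecewise linear functions
$f^\pm_{i,n}$ such that
\begin{itemize}
\item $-\ell\le f^-_{i,n}<f_i<f^+_{i,n}\le\ell$ on $\R$;
\item $f^+_{i,n}-f^-_{i,n}\le1/n$ on $[-n,n]$;
\item $f^\pm_{i,n}=\pm\ell$ outside $[-n-1,n+1]$.
\end{itemize}
For fixed $n$ and all small $\e$ we have
$[f^-_{i,n}]_\e\le h_0^{i,\e}\le[f^+_{i,n}]_\e$. On $[-n-1,n+1]$ this follows from
uniform convergence, and elsewhere from $|h_0^{i,\e}|\le\ell-1$. Let
$h^{\pm,n,\e}$ be the vector of evolutions started from
$([f^\pm_{i,n}]_\e)_{i\le k}$, with the same clocks as $h^\e$.

For each sign separately, Proposition \ref{core} gives
$h^{\pm,n,\e}\Rightarrow(\HH(f^\pm_{i,n},\xi))_{i\le k}$ as $\e\to0$. By Lemma
\ref{cont}, these limits converge in law to $H$ as $n\to\infty$. Convergence in
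law is metrizable, so we may let $n=n(\e)\to\infty$ so slowly that
$h^{\pm,\e}:=h^{\pm,n(\e),\e}$ satisfy
\[
h^{-,\e}\Rightarrow H,\qquad h^{+,\e}\Rightarrow H,\qquad
h^{-,\e}\le h^\e\le h^{+,\e}.
\]
The inequalities are coordinatewise and come from Lemma \ref{coupling}(1).

In any joint limit point $(H^-,H^+)$ of $(h^{-,\e},h^{+,\e})$, the two components
are ordered and have the same law. Hence they are equal, as one sees by comparing
$\E[\arctan H^\pm(t,x)]$ coordinatewise at rational points. It follows that
$h^{+,\e}-h^{-,\e}\to0$ locally uniformly in probability, and so
$h^\e\Rightarrow H$.
\end{proof}

\subsection{Random initial data}

\begin{proof}[Proof of Theorem \ref{main}]
Write $h_0^\e=(h_0^{i,\e})_{i\le k}$. Any sequence $\e\to0$ has a subsequence
along which $(h_0^\e,A^\e)$ converges in law in $C(\R)^k\times\R$. By Skorohod's
representation we may assume that it converges almost surely, with
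$h_0^\e\to H_0$. Almost every realization then satisfies the hypotheses of Theorem
\ref{det}. Since the clocks are independent of the initial data, for every bounded
continuous $F$ we get
\[
\E[F(h^\e)\mid h_0^\e]\longrightarrow
\E\big[F\big((\HH(H_0^i,\xi))_{i\le k}\big)\,\big|\,H_0\big]
\qquad\text{almost surely.}
\]
Dominated convergence completes the proof.
\end{proof}

It remains to check that the initial data allowed in \cite{Par21} are covered.
Deterministic data that converge in the weighted H\"older spaces used there
converge locally uniformly and obey a uniform linear bound. The random data called
\emph{admissible} there are those of the next lemma.

\begin{lem}\label{adm}
Suppose that $(h_0^{i,\e})_{i\le k}$ converges in the sense of finite-dimensional
distributions. Suppose also that, for some $\alpha\in(0,\frac12]$,
$\delta\in(0,1)$ and $m>\max\{\alpha^{-1},(1-\delta)^{-1}\}$,
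\[
\|h_0^{i,\e}(x)\|_m\le C(1+|x|)^\delta,\qquad
\|h_0^{i,\e}(x)-h_0^{i,\e}(y)\|_m\le C(1+|x|)^\delta|x-y|^\alpha
\]
for all $i$, $\e$ and $|x-y|\le1$. Then the hypotheses of Theorem \ref{main} hold.
\end{lem}

\begin{proof}
Since $\alpha m>1$, Kolmogorov's criterion gives tightness in $C(\R)^k$, and hence
(1). It also gives $\|\sup_{[n,n+1]}|h_0^{i,\e}|\|_m\le C'(1+|n|)^\delta$ for
$n\in\Z$. Thus
$\E[(A^\e)^m]\le C''\sum_{n\in\Z}(1+|n|)^{-(1-\delta)m}<\infty$ uniformly in $\e$,
which gives (2).
\end{proof}

\subsection{Higher spin models}

The proof did not use the explicit values of $c^{ij}$, and it carries over to the
other KPZ model treated in \cite{Par21}. In ASEP($q,J$) a site holds up to $J$
particles. In this subsection $q=e^{-\sqrt\e}$ and
$[n]=(q^n-q^{-n})/(q-q^{-1})$. Across a bond with occupation numbers $(a,b)$, a
particle jumps to the right and to the left at the respective rates
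\[
r_+=\frac{q^{a-b-J-1}[a][J-b]}{2[J]},\qquad
r_-=\frac{q^{a-b+J+1}[J-a][b]}{2[J]} .
\]
Each rate is nondecreasing in the occupation of the departure site and
nonincreasing in that of the arrival site. In the basic coupling, every ring of a
directed bond carries a uniform mark, and the jump takes place in those systems
whose rate exceeds the mark.

As in \cite{CST18}, we use the lattice $J\e\Z$, speed up time by $(J\e)^{-2}$, and
let $h^\e$ be the logarithm of the G\"artner transform defined there. Its spatial
increments are $\sqrt\e(2\eta-J)$ and its jumps are $\pm2\sqrt\e$.

\begin{thm}
Theorem \ref{main} holds for ASEP$(q,J)$ under this scaling.
\end{thm}

\begin{proof}
We check the ingredients of Subsections 3.1--3.3. Theorem \ref{bg}, including the
moment bound, holds for this model by \cite[Section 1]{CST18}. The martingales
\eqref{Me}, with $\frac12$ in place of $\sqrt{pq}$ and $J\e$ in place of $\e$, are
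given by \cite[Proposition 2.1]{CST18}. Their brackets have the form \eqref{bre}
with
\[
c^{ij}=(J\e)^{-1}\big[(1-q^2)^2\min(r_+^i,r_+^j)
+(q^{-2}-1)^2\min(r_-^i,r_-^j)\big],
\]
where $r_\pm^i$ are the rates of system $i$ across the bond. This is bounded and
depends only on the occupation numbers at the bond. Lemma \ref{round} holds, with
other constants, if we use steps of width $J\e$ and height $\pm J\sqrt\e$.

For Lemma \ref{coupling}(1), first shift each initial profile by a constant of
size at most $2\sqrt\e$ so that its value at $0$ lies in $2\sqrt\e\,\Z$. This does
not affect the limit. Height differences then lie in $2\sqrt\e\,\Z$, so the order
$h\le\tilde h$ could be broken only at a lattice point where $h=\tilde h$. At such
a point $a\ge\tilde a$ and $b\le\tilde b$, so $r_+\ge\tilde r_+$ and
$r_-\le\tilde r_-$. Thus $h$ moves down whenever $\tilde h$ does, and $\tilde h$
moves up whenever $h$ does.

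For Lemma \ref{coupling}(2), a jump in both systems leaves $\eta-\tilde\eta$
unchanged. If only one system jumps, then its rate is larger. So it has more
particles at the departure site or fewer at the arrival site. Hence
$|\eta-\tilde\eta|$ drops by one at one of the two sites and rises by at most one
at the other.

The proofs of Proposition \ref{core}, Theorem \ref{det} and Theorem \ref{main} now
apply without change.
\end{proof}

\end{document}
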